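\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern,fullpage,enumitem}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{Lm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}

\title{\textbf{Homogenization of nonlinear boundary conditions for nonconvex Hamilton-Jacobi equations in curved domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
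\textbf{Abstract}
\end{center}

We consider coercive Hamilton-Jacobi equations of evolution type in a bounded domain, with a nonlinear boundary condition of Neumann type. The Hamiltonian and the boundary condition oscillate periodically at scale $\e$, and they need not be convex. We give three results. First, we determine the behaviour of the solutions as $\e\to0$ in every uniformly convex $C^2$ domain, and in almost every rotation of any $C^2$ domain. They are asymptotically almost periodic in $1/\e$, with one frequency for each boundary point with rational normal. Second, homogenization holds for convex problems in dimension two, and for Hamiltonians such as $|p|^2+V$ in every dimension. Third, homogenization fails in general, even for the homogeneous Neumann condition: it fails in the disc for a nonconvex Hamiltonian, and in the three-dimensional ball for a convex one.

\section{Introduction}

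\subsection{Hamilton-Jacobi equation and oscillating boundary conditions}

Let $\Omega$ be a bounded domain of $\R^d$, $d\ge2$. We are interested in the behaviour as $\e\to0$ of the solution $u^\e$ of
\begin{equation}\label{eqHJ}
\left\{\begin{array}{ll}
u_t+H(x,x/\e,Du)=0 & \mbox{in } (0,T)\times\Omega,\\
u_t+F(x,x/\e,Du)=0 & \mbox{on } (0,T)\times\partial\Omega,\\
u(0,\cdot)=u_0 & \mbox{in } \Ob,
\end{array}\right.
\end{equation}
where $H$ and $F$ are periodic in their second variable. The Neumann condition $\partial_nu=g(x,x/\e)$ is a special case, see Remark \ref{neumann}.

The solution of a first order equation does not in general obey the boundary condition that is imposed on it. The effective condition that it does obey was identified by Imbert and Monneau \cite{im,im2} for quasi-convex Hamiltonians, and by Guerand \cite{gue} for nonconvex Hamiltonians on the half-line. One of the main uses of such conditions is to describe the limit of problems with a small scale, as in \cite{GIM}. Our aim is to describe this limit for periodic homogenization in a fixed curved domain.

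\medskip
\textbf{Comparison with known results.} We begin with the theory without oscillations. Comparison principles for conditions of Neumann type go back to Lions \cite{PLL} and to Barles and Lions \cite{BL}. Boundary functions with flat parts, and junctions, are treated without convexity in \cite{gue,LS,FIM2}; see also the book \cite{BC}. Guerand's effective condition has been extended to several dimensions by Forcadel, Imbert and Monneau \cite{FIM1}, and to junctions in \cite{FM}.

Periodic homogenization in the whole space is due to Lions, Papanicolaou and Varadhan \cite{LPV} and to Evans \cite{Ev}. For first order equations, boundary conditions of Neumann type have been homogenized in periodically perforated domains \cite{HI,MN}, where the boundary has the periodicity of the medium. Achdou and Le Bris \cite{AL} obtain an effective condition at a point defect for convex Hamiltonians. We know of no result on \eqref{eqHJ} in a general fixed domain, even for convex Hamiltonians.

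Much more is known for elliptic equations. Domains of half-space type are studied by Barles, Da Lio, Lions and Souganidis \cite{BDLS}. In a general domain, the difficulty comes from the boundary points whose normal is rational. Flat faces with such a normal are known to prevent convergence. In curved domains, homogenization was proved by G\'erard-Varet and Masmoudi \cite{GM} for linear systems with Dirichlet data, and by Feldman \cite{Fe} for fully nonlinear equations with Dirichlet data. Choi and Kim \cite{CK} proved it for Neumann data when the homogenized operator is rotation invariant. In all these results the rational points leave no trace in the limit. Feldman and Kim \cite{FK}, following \cite{CK}, showed that nearly rational normals are governed by a second cell problem. We borrow this idea in Section \ref{seccell}.

\medskip
\textbf{Contributions of the paper.} We show that first order equations behave differently. Each boundary point with rational normal carries a phase, which is the position of its tangent plane relative to the lattice $\e\Z^d$. A single phase can change the solution at leading order. Our main theorem states that these phases are the only obstruction to convergence, for all coercive Hamiltonians and all monotone boundary functions. It also gives the effective boundary condition at all the other points. We then give conditions under which the phases have no effect, and examples which show that these conditions cannot be dropped.

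\medskip
\textbf{Comments and difficulties.} Consider a point $x_0$ with rational normal and nonzero curvature. At distance $r$ from $x_0$, the boundary crosses the lattice planes parallel to the tangent plane at intervals of length about $\e/r$. Averaging therefore takes place in two stages where $r\gg\sqrt\e$, and the second stage is absent where $r$ is of order $\sqrt\e$. This last region shrinks to a point, but a point is not negligible for a first order equation.

The main difficulty is to compare two limits of $u^\e$ at such a point. They come from two unrelated sequences of scales, and neither is known to have a unique blow-up. In one dimension, the arguments of \cite{gue,LS} select a slope between the critical slopes of the two functions. We replace this slope by a positively homogeneous solution of a limit problem, which separates \emph{all} the blow-ups of one function from \emph{all} the blow-ups of the other. Its existence comes from a recurrence argument in the scales. It then serves as a test function which pushes the contact points down to the scale $\sqrt\e$, where the two problems coincide.

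\subsection{Main theorems}

The set $\Omega$ is bounded, open, connected and of class $C^1$, with outward unit normal $n$. The initial datum $u_0$ is Lipschitz continuous. We assume that
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
H(x,y,p) \mbox{ and } F(x,y,p) \mbox{ are continuous and $\Z^d$-periodic in } y,\\
H(x,y,p)\to+\infty \mbox{ as } |p|\to+\infty, \mbox{ uniformly in } (x,y)\in\Ob\times\R^d,\\
s\mapsto F(x,y,p+sn(x)) \mbox{ is non-decreasing for } x\in\partial\Omega.
\end{array}\right.
\end{equation}
Then \eqref{eqHJ} has a unique Lipschitz relaxed solution $u^\e$ (Proposition \ref{evol}).

A point $x\in\partial\Omega$ is called \emph{resonant} if $n(x)=k/|k|$ for some $k=k(x)\in\Z^d$, which we take with coprime entries. Let $\Res$ be the set of resonant points. Near $x\in\Res$, the boundary is a graph $\{x+z+\psi(z)n(x):z\in n(x)^\perp\}$. We assume that, for each $x\in\Res$,
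\begin{equation}\label{dom}
D\psi(z)=D\Psi(z)+o(|z|^{m-1})\quad\mbox{as } z\to0,
\end{equation}
for some $m>1$ and some function $\Psi$ which is positively homogeneous of degree $m$, and of class $C^2$ with $D\Psi\neq0$ outside the origin. Then each direction is the normal at finitely many resonant points, so $\Res$ is countable.

Condition \eqref{dom} holds with $m=2$ if $\Omega$ is $C^2$ and its Gaussian curvature does not vanish on $\Res$. This covers all uniformly convex $C^2$ domains. By Sard's theorem applied to $n$, it covers almost every rotation of any $C^2$ domain. Condition \eqref{dom} also holds for every analytic planar domain.

With $\T=\R/\Z$, we define the \emph{phases}
\[
\Theta(\e)=\Big(\frac{k(x)\cdot x}{\e}\Big)_{x\in\Res}\in\T^{\Res},
\]
and we let $\G$ be the closure of $\{\Theta(\e):\e>0\}$ in the product topology. It is a compact group, and each of its elements is the limit of $\Theta(\e_j)$ along some sequence $\e_j\to0$.

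\begin{theo}[Asymptotic behaviour of the solutions]\label{main}
Assume \eqref{hyp} and \eqref{dom}. There exists a continuous map $\Theta\mapsto u_\Theta$ from $\G$ to $C([0,T]\times\Ob)$ such that
\[
\lim_{\e\to0}\ \|u^\e-u_{\Theta(\e)}\|_\infty=0 .
\]
Each $u_\Theta$ is a flux-limited solution of
\begin{equation}\label{eqeff}
\left\{\begin{array}{ll}
u_t+\bar H(x,Du)=0 & \mbox{in } (0,T)\times\Omega,\\
u_t+\bar F(x,Du)=0 & \mbox{on } (0,T)\times(\partial\Omega\setminus\Res).
\end{array}\right.
\end{equation}
Here $\bar H$ is the effective Hamiltonian of \cite{LPV}. The function $\bar F(x,\cdot)$, defined in Section \ref{seccell}, depends only on $n(x)$, $H(x,\cdot,\cdot)$ and $F(x,\cdot,\cdot)$.
\end{theo}

Thus the limit points of $(u^\e)$ are exactly the functions $u_\Theta$. By the Kronecker-Weyl theorem, if $1/\e$ is drawn uniformly in $[R,2R]$, the law of $u^\e$ converges as $R\to\infty$ to the image of the Haar measure of $\G$ under $\Theta\mapsto u_\Theta$. In the unit ball the frequencies are the numbers $|k|$, as in the Gauss circle problem.

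For $x\in\partial\Omega$ and $p'\in n(x)^\perp$, define the \emph{flux limiter}
\begin{equation}\label{defA}
A(x,y,p')=\min_{s\in\R}\ \max(H,F)(x,y,p'+sn(x)).
\end{equation}

\begin{theo}[Homogenization in the convex case]\label{convex}
Assume \eqref{hyp} and \eqref{dom}, and let $H$ and $F$ be convex in $p$. Assume moreover one of the following:
\begin{enumerate}
\item $d=2$;
\item for all $x\in\partial\Omega$ and $y\in\R^d$, both $H(x,y,\cdot)$ and $A(x,y,\cdot)$ are minimal at $0$.
\end{enumerate}
Then $u_\Theta$ does not depend on $\Theta$, so $u^\e$ converges uniformly as $\e\to0$.
\end{theo}

\begin{Rmk}[Neumann conditions]\label{neumann}
Given a continuous function $g(x,y)$, periodic in $y$, write $p=p'+(p\cdot n)n$ and let $F$ be the Godunov flux, as in \cite{FIM1}:
\begin{equation}\label{god}
F(p)=\left\{\begin{array}{ll}
\max\{H(p'+sn): g\le s\le p\cdot n\} & \mbox{if } p\cdot n\ge g,\\
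\min\{H(p'+sn): p\cdot n\le s\le g\} & \mbox{if } p\cdot n\le g.
\end{array}\right.
\end{equation}
It satisfies \eqref{hyp}. Since $F\ge H$ in the first case and $F\le H$ in the second, $u^\e$ is the viscosity solution of the Neumann problem $\partial_nu=g(x,x/\e)$. If $H$ is convex, then $A(p')=\min_{s\le g}H(p'+sn)$, and $F(p)=\max\big(A(p'),\min_{s\ge p\cdot n}H(p'+sn)\big)$ is convex. In particular, Theorem \ref{convex} applies to $H=|p|^2+V(x,y)$ in every dimension, for every $g$.
\end{Rmk}

\begin{theo}[Failure of homogenization]\label{fail}
Let $\Omega$ be the unit ball, with the boundary condition $\partial_nu=0$. In each of the following cases, there are $u_0$ and a Lipschitz, coercive, periodic Hamiltonian $H(y,p)$ such that $u^\e(t,e_d)$ has no limit as $\e\to0$, for all small $t>0$:
\begin{enumerate}
\item $d=2$;
\item $d=3$, and $H$ is convex in $p$.
\end{enumerate}
\end{theo}

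Theorem \ref{main} is proved in Sections \ref{seccell} and \ref{secres}, Theorem \ref{convex} in Section \ref{secconv}, and Theorem \ref{fail} in Section \ref{secfail}. Our arguments use compactness and give no rate of convergence.

\section{Viscosity solutions}

This section fixes the notation and collects the comparison results that we need. They are essentially known \cite{BL,LS,FIM2}. We give short proofs in the form used below.

\subsection{Relaxed and flux-limited solutions}

Let $D$ be an open set of class $C^1$, possibly $\R^d$. An \emph{operator} is a pair $P=(H,F)$ of continuous functions on $\overline D\times\R^d$ and $\partial D\times\R^d$, where $F$ is non-decreasing in the direction of the outward normal. All sub- and super-solutions in this paper are Lipschitz continuous.

\begin{defin}[Relaxed and flux-limited solutions]
Let $g$ be continuous. We write $P[u]\le g$, and call $u$ a \emph{relaxed sub-solution}, if whenever $\phi\in C^1$ and $u-\phi$ has a local maximum in $\overline D$ at $x$,
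\[
H(x,D\phi(x))\le g(x)\ \mbox{ if } x\in D,\qquad \min(H,F)(x,D\phi(x))\le g(x)\ \mbox{ if } x\in\partial D .
\]
We define $P[u]\ge g$ in the same way, with local minima, $\max(H,F)$ and reversed inequalities. \emph{Flux-limited} sub- and super-solutions are obtained by using $F$ alone on $\partial D$. For evolution equations, time is treated as a tangential variable.
\end{defin}

Relaxed inequalities pass to the limit when the functions and the operators converge locally uniformly and the boundaries converge in $C^1$. The supremum of an equi-Lipschitz family of sub-solutions is a sub-solution, and likewise for infima of super-solutions.

We extend an $L$-Lipschitz function $u$ on $\overline D$ to $\R^d$ by $\inf_z(u(z)+L|\cdot-z|)$. A \emph{blow-up} of $u$ at $x_0$ is a locally uniform limit, along a sequence $r\to0$, of
\[
u^{(r)}(y)=\frac{u(x_0+ry)-u(x_0)}{r}.
\]

\subsection{Comparison principles}

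\begin{Lm}[Local comparison]\label{local}
Let $u,v$ be $L$-Lipschitz, $L>0$, with $P_1[u]\le0$ and $P_2[v]\ge0$ near $x_0$. Assume that, for all $|p|\le2L$, we have $H_1(x_0,p)>H_2(x_0,p)$, and also $F_1(x_0,p)>F_2(x_0,p)$ if $x_0\in\partial D$. Then $u-v$ has no local maximum at $x_0$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{local}]
The interior case is classical, so let $x_0\in\partial D$ be a local maximum. After a blow-up and a rotation, $D=\{x_d>0\}$, $u\le v$, the operators do not depend on $x$, and $F_1,F_2$ are non-increasing in $p_d$.

For small $\eta>0$, the function $\frac12(F_1+F_2)-\eta p_d$ lies strictly between $F_2$ and $F_1$ on $\{|p|\le2L\}$. Its zero set is a continuous graph over the variable $p'$. Approximating this graph, we find $\gamma\in C_c^\infty(\R^{d-1})$ such that, for $|p|\le 2L$,
\begin{equation}\label{graph}
p_d\le\gamma(p')\ \Rightarrow\ F_1(p)>0,\qquad p_d\ge\gamma(p')\ \Rightarrow\ F_2(p)<0 .
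\end{equation}
We use a coupled test function of the same form as in \cite{gue},
\[
\varphi(z)=\tfrac12|z'|^2+z_d\gamma(z')+\tfrac12\big(1+\|D\gamma\|_\infty^2\big)z_d^2 .
\]
If $p=D\varphi(z)$, then $|\gamma(p')-\gamma(z')|\le\|D\gamma\|_\infty^2|z_d|$, so $p_d-\gamma(p')$ has the sign of $z_d$.

Set $\langle x\rangle=\sqrt{1+|x|^2}$. For $\alpha>0$, the function $u(x)-v(y)-\varphi(x-y)-\alpha\langle x\rangle$ has a maximum at some $(x,y)$. The vector $p=D\varphi(x-y)$ is a subgradient of $v$ at $y$, and $p+O(\alpha)$ is a supergradient of $u$ at $x$. Hence $|p'|\le L$ and $-L-\alpha\le p_d\le L$. For small $\alpha$, \eqref{graph} excludes the inequality with $F_1$ if $x_d=0$, and the inequality with $F_2$ if $y_d=0$. So $H_1(p+O(\alpha))\le0\le H_2(p)$, which is impossible as $\alpha\to0$.
\end{proof}

We call an operator \emph{regular} if $H$ is coercive uniformly in $x$ and if, on each set $\{|p|\le R\}$, the functions $H$ and $F$ are bounded and continuous in $p$, uniformly in $x$. We write $\|P\|_R$ for the supremum of $|H|$ and $|F|$ on this set.

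\begin{Lm}[Global comparison and existence]\label{global}
Let $D$ be $\Omega$, a half-space or $\R^d$, and let $P,P_1,P_2$ be regular.
\begin{enumerate}[label=\roman*)]
\item Let $u,v$ be $L$-Lipschitz with $\sup(u-v)<\infty$, and let $\delta\ge0$. If $\delta u+P_1[u]\le g+\lambda_1$ and $\delta v+P_2[v]\ge g+\lambda_2$, then
\[
\delta\sup(u-v)+\lambda_2-\lambda_1\le\|P_1-P_2\|_{2L+2}.
\]
\item For $\delta>0$, the equation $\delta w+P[w]=0$ has a unique bounded Lipschitz solution. It satisfies $|\delta w|\le\|P\|_0$. Its Lipschitz constant depends only on $\|P\|_0$, on $D$ and on the coercivity of $H$.
\end{enumerate}
\end{Lm}

\begin{proof}[Proof of Lemma \ref{global}]
For i), apply Lemma \ref{local} at a maximum point of $u-\alpha\langle x\rangle-v$ and let $\alpha\to0$. For ii), the constants $\pm\|P\|_0/\delta$ are a super- and a sub-solution. The Lipschitz sub-solutions lying between them are equi-Lipschitz, by coercivity. Perron's method in this class gives a solution, which is unique by i).
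\end{proof}

Let $P^\e$ be the operator $(H,F)(x,x/\e,p)$ in $\Omega$. For $\tau>0$ and $f\in C(\Ob)$, let $J^\e_\tau f$ be the solution of $u+\tau P^\e[u]=f$. By Lemma \ref{global}, $J^\e_\tau$ is a contraction of $C(\Ob)$, and the functions $J^\e_\tau f$, $\e>0$, are bounded and equi-Lipschitz.

\begin{prop}[Reduction to stationary problems]\label{evol}
Problem \eqref{eqHJ} has a unique Lipschitz relaxed solution $u^\e$. The family $(u^\e)$ is equi-Lipschitz, and there is $C$, independent of $\e$, such that for all $N\ge1$,
\begin{equation}\label{CL}
\|u^\e(t,\cdot)-(J^\e_{t/N})^Nu_0\|_\infty\le Ct/\sqrt N .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{evol}]
As $u_0$ is Lipschitz and $F$ is monotone, we have $-C_0\le P^\e[u_0]\le C_0$ with $C_0$ independent of $\e$. So $\|J^\e_\tau u_0-u_0\|_\infty\le C_0\tau$, and any two consecutive iterates $(J^\e_\tau)^Nu_0$ differ by at most $C_0\tau$. By coercivity, the iterates are equi-Lipschitz.

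The maps $J^\e_\tau$ are the resolvents of the $m$-accretive operator $\mathcal A=\{(u,g):P^\e[u]=g\}$ in $C(\Ob)$. The Crandall-Liggett theorem \cite{CL} states that, for $(u,g)\in\mathcal A$, the functions $(J^\e_{t/N})^Nu$ converge as $N\to\infty$, with an error at most $2t\|g\|_\infty/\sqrt N$. We apply it to $u=J^\e_\sigma u_0$ and let $\sigma\to0$. This gives a Lipschitz function $u^\e$ satisfying \eqref{CL}. It is a relaxed solution by the usual stability argument for the implicit Euler scheme. Uniqueness follows from Lemma \ref{local}, applied in the variables $(t,x)$ after subtracting $\eta/(T-t)$.
\end{proof}

\section{Effective boundary conditions}\label{seccell}

In this section we fix $x_0\in\Ob$, and we omit it in $H,F,\bar H,\bar F,n,k$. We set $K=\{y:y\cdot n\le0\}$ if $x_0\in\partial\Omega$, and $K=\R^d$ otherwise. We define the effective operators, and then we identify the equations satisfied at each scale.

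\subsection{Cell problems}

For a regular operator $P$ in a half-space or in $\R^d$, and for $p\in\R^d$, let $w^\delta$ be the bounded solution of
\[
\delta w^\delta+P[p\cdot y+w^\delta]=0,\qquad\mbox{and set}\qquad a^\delta(P,p)=-\delta w^\delta(0).
\]
The Lipschitz constant of $w^\delta$ is bounded independently of $\delta$. The next lemma takes the place of correctors.

\begin{Lm}[Touching by a linear function]\label{touch}
If $P[W]\le\lambda$ and $W-p\cdot y$ has a global maximum at $y_0$, then
\[
a^\delta(P,p)\le\lambda+C\delta|y_0| ,
\]
with $C$ independent of $\delta$. The symmetric statement holds for super-solutions and minima. Moreover, in the half-space $K$, the map $s\mapsto a^\delta(P,p+sn)$ is non-decreasing.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{touch}]
The function $w=W-p\cdot y-\max(W-p\cdot y)$ is nonpositive, so $\delta w+P[p\cdot y+w]\le\lambda$. Lemma \ref{global} gives $\delta(w-w^\delta)\le\lambda$, and we evaluate this at $y_0$. For the last statement, note that $W^\delta=p\cdot y+w^\delta$ solves $\delta W^\delta+P[W^\delta]=\delta p\cdot y$. The right-hand side decreases on $K$ when $p\cdot n$ increases, so Lemma \ref{global} applies again.
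\end{proof}

For $P=H(y+z,p)$ in $\R^d$, it is proved in \cite{LPV} that $a^\delta(P,p)\to\bar H(p)$ as $\delta\to0$, for every $z$. The function $\bar H$ is continuous and coercive, and it is convex if $H$ is.

\step{First cell problem.} Let $x_0\in\partial\Omega$. For $z\in\T^d$, let $P^z$ be the operator $(H,F)(y+z,p)$ in $K$. By Lemma \ref{global}, the functions $(z,p)\mapsto a^\delta(P^z,p)$ are locally bounded and equicontinuous. We fix a sequence $\delta\to0$ along which they converge locally uniformly.

Translating $z$ by $h\in n^\perp$ translates $w^\delta$, and so it changes $a^\delta$ by $O(\delta|h|)$. The limit is therefore invariant under the group $n^\perp+\Z^d$.
\begin{itemize}
\item If $x_0\notin\Res$, this group is dense. The limit is a function $\bar F(p)$, and we set $\bar P=(\bar H,\bar F)$.
\item If $x_0\in\Res$, this group is $\{z:k\cdot z\in\Z\}$. The limit is a function $\bar F(\theta,p)$ of $\theta=k\cdot z\in\T$. For a continuous map $\vartheta:\partial K\to\T$, we set
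\[
\bar P^{\vartheta}=\big(\bar H(p),\bar F(\vartheta(y),p)\big).
\]
\end{itemize}
These are regular operators in $K$, by Lemma \ref{touch}.

\step{Second cell problem.} Let $x_0\in\Res$. For $\theta\in\T$ and a unit vector $\xi\in n^\perp$, consider $a^\delta(\bar P^{\theta+\xi\cdot y},p)$. These functions are locally bounded and equicontinuous in $(\theta,\xi,p)$. Only the variable $\xi$ needs an argument, and only if $d\ge3$. For $\xi'$ close to $\xi$, we compose the solution with a rotation which is close to the identity, fixes $n$ and maps $\xi$ to $\xi'$; then we apply Lemma \ref{global}.

We fix again a convergent sequence $\delta\to0$. A change of $\theta$ is a translation along $\xi$, so the limit is a function $\hat F(\xi,p)$. With $\Psi$ as in \eqref{dom}, we set, for $y\in\partial K\setminus\{0\}$,
\[
\xi(y)=\frac{D\Psi(y)}{|D\Psi(y)|},\qquad \hat P=\big(\bar H(p),\hat F(\xi(y),p)\big),\qquad q=|k|\Psi .
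\]
The operator $\hat P$ acts in $K\setminus\{0\}$, and it is invariant under dilations.

\subsection{Equations satisfied at each scale}

\begin{prop}[Limits of rescaled solutions]\label{scales}
Let $\e_j\to0$ and $r_j\to0$ with $\e_j/r_j\to0$. Let $u_j$ be equi-Lipschitz, with $P^{\e_j}[u_j]\le g_j$ in a fixed neighbourhood of $x_0$, where $g_j(x)\to\lambda$ as $j\to\infty$ and $x\to x_0$. Assume that $u_j^{(r_j)}\to U$ locally uniformly.
\begin{enumerate}[label=\alph*)]
\item If $x_0\in\Omega$, then $\bar H(DU)\le\lambda$ in $\R^d$.
\item If $x_0\in\partial\Omega\setminus\Res$, then $\bar P[U]\le\lambda$ in $K$.
\item If $x_0\in\Res$, $r_j=\e_j^{1/m}$ and $k\cdot x_0/\e_j\to\theta$ in $\T$, then $\bar P^{\theta+q}[U]\le\lambda$ in $K$.
\item If $x_0\in\Res$ and $r_j/\e_j^{1/m}\to\infty$, then $\hat P[U]\le\lambda$ in $K\setminus\{0\}$.
\end{enumerate}
The same statements hold for super-solutions.
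\end{prop}

\begin{proof}[Proof of Proposition \ref{scales}]
We treat sub-solutions, and we pass to subsequences freely. The \emph{zoom} of $u_j$ with centre $c$ and scale $\rho$ is the function $y\mapsto(u_j(c+\rho y)-u_j(c))/\rho$. When $x_0\in\partial\Omega$, we allow $U$ in Step 1 to be the limit of zooms with scale $r_j$ and arbitrary centres $c_j\in\partial\Omega$, $c_j\to x_0$. Otherwise $c_j=x_0$.

\step{Step 1: Zoom at scale $\e_j$.} Let $U-\phi$ have a strict local maximum at $y_0\in K$, and set $p=D\phi(y_0)$. Then $u_j-r_j\phi((\cdot-c_j)/r_j)$ reaches its maximum, over the part of $\Ob$ in a ball of radius of order $r_j$, at a point $X_j$ with $(X_j-c_j)/r_j\to y_0$. Since $\phi$ is $C^1$, for every sequence $\rho_j=o(r_j)$ and every $R$ we have
\begin{equation}\label{below}
u_j(x)\le u_j(X_j)+p\cdot(x-X_j)+o(\rho_j)\quad\mbox{for } x\in\Ob,\ |x-X_j|\le R\rho_j .
\end{equation}
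Let $Y_j$ be a point of $\partial\Omega$ closest to $X_j$. We distinguish two cases.

\step{Case 1: $|X_j-Y_j|/\e_j\to\infty$.} The zooms with centre $X_j$ and scale $\e_j$ converge to a sub-solution $W$ of $H(y+z,DW)\le\lambda$ in $\R^d$, where $z=\lim X_j/\e_j\in\T^d$. By \eqref{below}, $W-p\cdot y$ has a global maximum. Lemma \ref{touch} gives $\bar H(p)\le\lambda$.

\step{Case 2: $|X_j-Y_j|/\e_j$ is bounded.} Then $y_0\in\partial K$. The zooms with centre $Y_j$ and scale $\e_j$ converge to a function $W$ with $P^z[W]\le\lambda$ in $K$, where $z=\lim Y_j/\e_j$. By \eqref{below}, $W-p\cdot y$ has a global maximum at $\lim(X_j-Y_j)/\e_j$. Lemma \ref{touch} gives $\bar F(p)\le\lambda$ if $x_0\notin\Res$, and $\bar F(k\cdot z,p)\le\lambda$ if $x_0\in\Res$.

\medskip
This proves a) and b). For $x_0\in\Res$, it also proves that $\bar P^\vartheta[U]\le\lambda$ as soon as $\vartheta$ is continuous and
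\begin{equation}\label{phase}
k\cdot x_j/\e_j\to\vartheta(y)\ \mbox{ in }\T\quad\mbox{whenever } x_j\in\partial\Omega \mbox{ and } (x_j-c_j)/r_j\to y .
\end{equation}

\step{Step 2: Proof of c).} For $x=x_0+z+\psi(z)n$ we have $k\cdot x=k\cdot x_0+|k|\psi(z)$. By \eqref{dom}, $\psi(z)=\Psi(z)+o(|z|^m)$. So \eqref{phase} holds with $c_j=x_0$ and $\vartheta=\theta+q$.

\step{Step 3: Proof of d).} We keep the notation of Step 1, with $c_j=x_0$. By Case 1, we may assume that $y_0\in\partial K\setminus\{0\}$. Set
\[
\rho_j=\frac{\e_j}{|k|\,|D\Psi(y_0)|\,r_j^{m-1}},\qquad\mbox{so that}\quad \e_j\ll\rho_j\ll r_j .
\]
If $|X_j-Y_j|/\rho_j\to\infty$, we are in Case 1 and $\bar H(p)\le\lambda$. Otherwise, let $W$ be a limit of the zooms with centre $Y_j$ and scale $\rho_j$. By \eqref{below}, $W-p\cdot y$ has a global maximum on $K$.

By \eqref{dom}, $D\psi=r_j^{m-1}(D\Psi(y_0)+o(1))$ at distance $o(r_j)$ from $r_jy_0$. Hence $k\cdot(x_j-Y_j)/\e_j\to\xi(y_0)\cdot y$ whenever $x_j\in\partial\Omega$ and $(x_j-Y_j)/\rho_j\to y$. So \eqref{phase} holds for the centres $Y_j$ and the scale $\rho_j$, with $\vartheta(y)=\theta+\xi(y_0)\cdot y$ and $\theta=\lim k\cdot Y_j/\e_j$. Thus $\bar P^{\vartheta}[W]\le\lambda$, and Lemma \ref{touch} gives $\hat F(\xi(y_0),p)\le\lambda$.
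\end{proof}

\begin{cor}[Blow-ups of a limit]\label{blow}
Let $\e_j$, $u_j$, $g_j$ be as in Proposition \ref{scales}, and assume that $u_j\to u$ uniformly. Then every blow-up $U$ of $u$ at $x_0$ satisfies the conclusion of a), b) or d), according to the position of $x_0$. The same holds for super-solutions.
\end{cor}

\begin{proof}[Proof of Corollary \ref{blow}]
If $u^{(r_i)}\to U$, choose $j=j(i)$ so large that $\|u_j-u\|_\infty=o(r_i)$, and $\e_j=o(r_i)$, or $\e_j^{1/m}=o(r_i)$ if $x_0\in\Res$. Then $u_{j(i)}^{(r_i)}\to U$.
\end{proof}

The last result of this section shows that $\bar F$ needs no further relaxation. It plays the role of the limited flux function of \cite{gue}.

\begin{prop}[The effective condition holds strongly]\label{strong}
Let $x_0\in\partial\Omega\setminus\Res$. Then $a^\delta(P^z,p)\to\bar F(p)$ as $\delta\to0$, without extracting a sequence. If $\bar P[U]\le\lambda$ and $U-p\cdot y$ has a global maximum at $0$, then $\bar F(p)\le\lambda$. The symmetric statement holds for super-solutions.
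\end{prop}

\begin{proof}[Proof of Proposition \ref{strong}]
The functions $\delta w^\delta(\cdot/\delta)$ are bounded and equi-Lipschitz. Step 1 of the previous proof applies to them, with $K$ in place of $\Ob$, $\e_j=\delta$ and $r_j=1$. It shows that each of their limit points is the bounded solution $W$ of $W+\bar P[p\cdot y+W]=0$. So the whole family $a^\delta(P^z,p)$ converges to $-W(0)$, that is, $\bar F(p)=a^1(\bar P,p)$. We conclude with Lemma \ref{touch}, for $\delta=1$ and $y_0=0$.
\end{proof}

\section{Comparison at resonant points}\label{secres}

We now compare two limits of the stationary problems, and we deduce Theorem \ref{main}.

\subsection{Separation of the blow-ups}

\begin{Lm}[A homogeneous separating solution]\label{sep}
Let $x_0\in\Res$ and $\lambda_1<\lambda<\lambda_2$. Let $u,v$ be $L$-Lipschitz on $\Ob$, and let $u-v$ have a local maximum at $x_0$. Assume that, in $K\setminus\{0\}$, every blow-up $U$ of $u$ at $x_0$ satisfies $\hat P[U]\le\lambda_1$, and every blow-up $V$ of $v$ satisfies $\hat P[V]\ge\lambda_2$. Then there are $c>0$ and a Lipschitz function $\phi$, positively homogeneous of degree one, such that $\hat P[\phi]=\lambda$ in $K\setminus\{0\}$ and
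\[
U+c|y|\le\phi\le V-c|y|\quad\mbox{in } K,\ \mbox{ for all such } U \mbox{ and } V .
\]
\end{Lm}

\begin{proof}[Proof of Lemma \ref{sep}]
Let $S=K\cap\{|y|=1\}$, and compare the two functions at two different scales:
\[
\mu(a,b)=\max_S\big(u^{(a)}-v^{(b)}\big),\qquad a,b>0 .
\]
The local maximum gives $\limsup_{a\to0}\mu(a,a)\le0$. The Lipschitz bound gives
\begin{equation}\label{loglip}
|\mu(a,b)-\mu(a,b')|\le2L|\log(b/b')| .
\end{equation}

\step{Step 1: An approximate order improves at smaller scales.} We claim that there are $\kappa,a_0>0$ such that
\begin{equation}\label{improve}
a,b\le a_0\ \mbox{ and }\ \mu(a,b)\le\kappa\quad\Longrightarrow\quad\mu(ta,tb)\le-2\kappa\ \mbox{ for all } 0<t\le\tfrac12 .
\end{equation}
Choose $\kappa\le1/9$ such that $\bar H$ and $\hat F$ change by less than $\lambda_2-\lambda_1$ when $p$ moves by at most $9\kappa$ in the ball of radius $2L+3$. Set
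\[
\chi(y)=8\kappa|y|(1-|y|)-\kappa|y|,\qquad\mbox{so that } |D\chi|\le9\kappa\ \mbox{ for } 0<|y|\le1 .
\]
Let $U,V$ be blow-ups of $u,v$ with $\max_S(U-V)\le\kappa$. The function $U+\chi-V$ is nonpositive on $S$ and at $0$. By Lemma \ref{local}, it has no local maximum in $K\cap\{0<|y|<1\}$. So it is nonpositive there, and
\[
U(y)-V(y)\le-3\kappa|y|\quad\mbox{for } y\in K,\ |y|\le\tfrac12 .
\]
By compactness, there is $a_0$ such that \eqref{improve} holds for $t\in[\frac14,\frac12]$. The general case follows by iteration, since every $t\le\frac12$ is a product of such numbers.

\step{Step 2: Recurrence.} Let $U$ be a blow-up of $u$. It is approached at arbitrarily small scales. So we can choose $a\le a_0$ with $\mu(a,a)\le\kappa$, and then $t\le\frac14$, such that both $u^{(a)}$ and $u^{(ta)}$ are within $\kappa/2$ of $U$ on $S$. Consider
\[
B=\{b\le a_0:\mu(a,b)\le\kappa\},\qquad\mbox{which contains } a .
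\]
If $b\in B$, then $\mu(ta,tb)\le-2\kappa$ by \eqref{improve}. As $|u^{(a)}-u^{(ta)}|\le\kappa$ on $S$, we get
\begin{equation}\label{back}
\mu(a,tb)\le-\kappa .
\end{equation}
By \eqref{loglip}, it follows that $tbe^\sigma\in B$ for $|\sigma|\le\sigma_0:=\min(1,\kappa/L)$. By induction, $B$ contains $at^Ne^\sigma$ for all $N\ge1$ and $|\sigma|\le N\sigma_0$. These intervals overlap for large $N$, so $B$ contains all small $b$. Then \eqref{back} gives $\mu(a,b)\le-\kappa$ for all small $b$. Therefore $U-V\le-\kappa/2$ on $S$, for \emph{every} blow-up $V$ of $v$.

\step{Step 3: Perron's method.} Let $\phi^-$ be the supremum of all blow-ups of $u$, and let $\phi^+$ be the infimum of all blow-ups of $v$. The sets of blow-ups are invariant under the dilations $U\mapsto U(t\,\cdot)/t$, so $\phi^\pm$ are homogeneous of degree one. They satisfy $\hat P[\phi^-]\le\lambda_1$ and $\hat P[\phi^+]\ge\lambda_2$, and $\phi^-\le\phi^+$ by Step 2.

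Consider the Lipschitz functions $w$ such that $\phi^-\le w\le\phi^+$ and $\hat P[w]\le\lambda$ in $K\setminus\{0\}$. This class contains $\phi^-$, is invariant under dilations, and is equi-Lipschitz by coercivity. Its supremum $\phi$ is homogeneous and belongs to the class. By Lemma \ref{local}, $\phi<\phi^+$ in $K\setminus\{0\}$. So the usual bump construction applies, and it gives $\hat P[\phi]\ge\lambda$. By Lemma \ref{local} again, $\phi^-<\phi$ in $K\setminus\{0\}$. Homogeneity provides the constant $c$.
\end{proof}

\subsection{Comparison of two limits}

\begin{prop}[Reduction to the critical scale]\label{two}
Let $f\in C(\Ob)$, $\tau>0$ and $\e_j,\e_j'\to0$. Assume that $\Theta(\e_j)\to\Theta$, $\Theta(\e'_j)\to\Theta'$, and that
\[
u_j=J^{\e_j}_\tau f\to u,\qquad v_j=J^{\e'_j}_\tau f\to v\qquad\mbox{uniformly.}
\]
Assume that $u-v$ has a positive maximum at $x_0$. Then $x_0\in\Res$. Moreover, if $\theta,\theta'$ are the coordinates of $\Theta,\Theta'$ at $x_0$, there are $\lambda_1<\lambda_2$ and Lipschitz functions $U,V$ on $K$ such that
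\begin{equation}\label{meso}
\bar P^{\theta+q}[U]\le\lambda_1,\qquad \bar P^{\theta'+q}[V]\ge\lambda_2,\qquad \sup_K(U-V)<\infty .
\end{equation}
\end{prop}

\begin{proof}[Proof of Proposition \ref{two}]
Set $\lambda_1=(f-u)(x_0)/\tau$ and $\lambda_2=(f-v)(x_0)/\tau$, so that $\lambda_1<\lambda_2$. Corollary \ref{blow} applies to $u$ at the level $\lambda_1$, and to $v$ at the level $\lambda_2$. Along a common sequence of scales, the blow-up of $u-v$ has a maximum at $0$. If $x_0\notin\Res$, this contradicts Lemma \ref{local} for $\bar H$ or for $\bar P$. So $x_0\in\Res$.

Fix $\lambda\in(\lambda_1,\lambda_2)$ and let $\phi$ be given by Lemma \ref{sep}. We extend it to $\R^d$ by reflection. All blow-ups of $u$ lie below $\phi-c|y|$ in $K$, so $u-\phi(\cdot-x_0)$ has a strict local maximum in $\Ob$ at $x_0$. Hence $u_j-\phi(\cdot-x_0)$ reaches its maximum over a fixed neighbourhood of $x_0$ in $\Ob$ at a point $X_j\to x_0$. Set $r_j=|X_j-x_0|$.

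Suppose that $r_j/\e_j^{1/m}\to\infty$ along a subsequence. By Proposition \ref{scales} d), a limit point $W$ of $u_j^{(r_j)}$ satisfies $\hat P[W]\le\lambda_1$ in $K\setminus\{0\}$. But $W-\phi$ has a maximum at a point of $S$, and $\hat P[\phi]\ge\lambda>\lambda_1$. This contradicts Lemma \ref{local}.

So $r_j\le C\e_j^{1/m}$. For $x\in\Ob$ near $x_0$, it follows that
\[
u_j(x)-u_j(x_0)-\phi(x-x_0)\le C'\e_j^{1/m}.
\]
Let $U$ be a limit point of the functions $u_j$ rescaled at scale $\e_j^{1/m}$. Then $U\le\phi+C'$, and $\bar P^{\theta+q}[U]\le\lambda_1$ by Proposition \ref{scales} c). The symmetric argument for $v_j$, with the same function $\phi$, gives $V\ge\phi-C''$ with $\bar P^{\theta'+q}[V]\ge\lambda_2$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Convergence.} If $\theta=\theta'$, then \eqref{meso} contradicts Lemma \ref{global} i) with $\delta=0$. So $u=v$ in Proposition \ref{two} whenever $\Theta=\Theta'$. By compactness, $J^\e_\tau f$ converges as $\e\to0$ and $\Theta(\e)\to\Theta$, to a limit which depends only on $\Theta$, $\tau$ and $f$. The maps $J^\e_\tau$ are contractions, so the same is true of their iterates. By \eqref{CL} and the uniform Lipschitz bound, $u^\e$ converges uniformly, as $\e\to0$ and $\Theta(\e)\to\Theta$, to a function $u_\Theta$.

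A diagonal argument shows that $\Theta\mapsto u_\Theta$ is continuous. As $\G$ is compact and metrizable, we get $\|u^\e-u_{\Theta(\e)}\|_\infty\to0$.

\step{Step 2: The effective equation.} Let $u=u_\Theta=\lim u^{\e_j}$. Let $u-\varphi$ have a strict local maximum, equal to $0$, at $(t_0,x_0)$ with $x_0\notin\Res$. Set $p=D\varphi(t_0,x_0)$ and, for small $\eta>0$,
\[
w_j(x)=\max_{|t-t_0|\le\eta}\big(u^{\e_j}(t,x)-\varphi(t,x_0)\big),\qquad \lambda_\eta=\max_{|t-t_0|\le\eta}\big(-\varphi_t(t,x_0)\big).
\]
For $x$ near $x_0$ and large $j$, the first maximum is not reached at $t_0\pm\eta$. So $P^{\e_j}[w_j]\le\lambda_\eta$ near $x_0$.

The limit $w$ of $w_j$ vanishes at $x_0$. It satisfies $w(x)\le p\cdot(x-x_0)+o(|x-x_0|)$, because the maximizing times tend to $t_0$ as $x\to x_0$. Hence any blow-up of $w$ lies below $p\cdot y$ in $K$. Corollary \ref{blow} and Proposition \ref{strong} give $\bar H(x_0,p)\le\lambda_\eta$ if $x_0\in\Omega$, and $\bar F(x_0,p)\le\lambda_\eta$ if $x_0\in\partial\Omega$. Letting $\eta\to0$ gives the sub-solution inequality in \eqref{eqeff}. The other inequality is symmetric.
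\end{proof}

\section{Homogenization in the convex case}\label{secconv}

We fix $x_0\in\Res$ and keep the notation of Section \ref{seccell}. We show that, under the assumptions of Theorem \ref{convex}, a sub-solution for one phase can be turned into a sub-solution for any other phase.

We use the following reformulation of the boundary condition, which goes back to \cite{im,im2}. It is proved in Appendix \ref{app}. We write $D'U$ for the gradient of the trace of $U$ on $\partial K$.

\begin{Lm}[Reformulation with the flux limiter]\label{reform}
Let $P=(H,F)$ be a regular operator in $K$, convex in $p$, and let $A$ be its flux limiter, as in \eqref{defA}. A Lipschitz function $U$ satisfies $P[U]\le g$ if and only if
\[
H(y,DU)\le g\ \mbox{ a.e. in } K\qquad\mbox{and}\qquad A(y,D'U)\le g\ \mbox{ a.e. on } \partial K .
\]
\end{Lm}

Since $A$ is convex in $p'$, averages of sub-solutions are sub-solutions. By Lemma \ref{global}, the solution $w^\delta$ of the first cell problem is then concave in $p$. So $\bar F(\theta,\cdot)$ is convex, and Lemma \ref{reform} applies to $\bar P^\vartheta$. The flux limiter of this operator is $\bar A(\vartheta(y),p')$, where
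\[
\bar A(\theta,p')=\min_{s\in\R}\ \max\big(\bar H(p'+sn),\bar F(\theta,p'+sn)\big).
\]

\begin{prop}[Change of phase]\label{change}
Under the assumptions of Theorem \ref{convex}, let $\bar P^{\theta+q}[U]\le\lambda_1$. For all $\theta'\in\T$ and $\lambda>\lambda_1$, there is a Lipschitz function $U'$ such that $\bar P^{\theta'+q}[U']\le\lambda$ and $\sup(U'-U)<\infty$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{change}]
Let $Z$ be the trace of $U$, so that $\bar A(\theta+q,DZ)\le\lambda_1$ a.e. The continuous function $q$ takes all values modulo $1$. Hence
\begin{equation}\label{minA}
\min_{p'}\bar A(s,p')\le\lambda_1\quad\mbox{for all } s\in\T .
\end{equation}

\step{Step 1: A trace without growth condition.} We find a Lipschitz function $Z_0$ on $\partial K$ such that $\bar A(\theta'+q,DZ_0)\le\lambda_1$ a.e. If $d=2$, then $\partial K$ is a line. We take for $Z_0'(z)$ the least minimizer of $\bar A(\theta'+q(z),\cdot)$, which is bounded and measurable in $z$.

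Under the second assumption, we take $Z_0=0$. By \eqref{minA}, it is enough to check that $\bar A(s,\cdot)$ is minimal at $0$. Set
\[
c_s=\max\Big(\max_yH(y,0),\ \max_{k\cdot y\equiv s}A(y,0)\Big),
\]
and let $k\cdot z\equiv s$ modulo $1$. Lemma \ref{reform} gives $P^z[0]\le c_s$, so $\bar F(s,0)\le c_s$ by Lemma \ref{touch}. Also $\bar H(0)\le c_s$, and so $\bar A(s,0)\le c_s$. Conversely, Lemma \ref{reform} gives $-\delta w^\delta(y)\ge A(y+z,0)$ on $\partial K$, so $\bar F(s,p)\ge A(z,0)$ for all $p$. In the same way, $\bar H(p)\ge\max_y H(y,0)$. Thus $\bar A(s,p')\ge c_s$ for all $p'$.

\step{Step 2: Correction at infinity.} Choose real representatives of $\theta$ and $\theta'$. Let $\Phi$ be the flow at time $\theta'-\theta$ of the vector field $Dq/|Dq|^2$, which is homogeneous of degree $1-m<0$. It is defined for large $|z|$, and
\[
\theta+q(\Phi(z))=\theta'+q(z),\qquad \Phi(z)-z\to0,\quad D\Phi(z)\to \mathrm{Id}\quad\mbox{as } |z|\to\infty .
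\]
So for large $R$, the function $Z_1=Z\circ\Phi$ satisfies $\bar A(\theta'+q,DZ_1)\le\lambda$ a.e. in $\{|z|\ge R\}$, and $Z_1-Z$ is bounded there. Take $C$ such that $Z_0\le Z_1+C$ on $\{R\le|z|\le R+1\}$. Define $Z_2=Z_0$ for $|z|\le R$, and $Z_2=\min(Z_0,Z_1+C)$ for $|z|\ge R$. Then $Z_2$ is Lipschitz, $\bar A(\theta'+q,DZ_2)\le\lambda$ a.e., and $Z_2\le Z+C'$.

\step{Step 3: Extension to $K$.} Let $\sigma$ be the support function of the convex set $\{\bar H\le\lambda\}$, and set
\[
U'(y)=\sup_{z\in\partial K}\big(Z_2(z)-\sigma(z-y)\big).
\]
We have $U(z)-U(y)\le\sigma(z-y)$, so $U'\le U+C'$. Next, $U'(y)-U'(y')\le\sigma(y-y')$, so $\bar H(DU')\le\lambda$ a.e. Finally, $DZ_2$ lies a.e. in the projection of $\{\bar H\le\lambda\}$ on $\partial K$. So $Z_2(z)-Z_2(z')\le\sigma(z-z')$, and the trace of $U'$ is $Z_2$. We conclude with Lemma \ref{reform}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
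Suppose that \eqref{meso} holds, and apply Proposition \ref{change} with some $\lambda<\lambda_2$. Then $U'$ and $V$ contradict Lemma \ref{global} i) with $\delta=0$. So $u=v$ in Proposition \ref{two} for all $\Theta$ and $\Theta'$. We conclude as in Step 1 of the proof of Theorem \ref{main}.
\end{proof}

\section{Failure of homogenization}\label{secfail}

In this section $\Omega$ is the unit ball, $x=(x',x_d)$, and $F$ is given by \eqref{god} with $g=0$. The phase at the pole $e_d$ is $1/\e$ modulo $1$. We take
\[
H(y,p)=G(y_d,p')+|p_d-2|,\qquad u_0(x)=M|x'| ,
\]
where $G(s,p')$ is Lipschitz, $1$-periodic in $s$ and coercive in $p'$, and satisfies $|G(s,p')-G(s',p')|\le2$. We first reduce the problem to an equation on the boundary. We then give two choices of $G$.

\subsection{Reduction to the boundary}

Let $h(x')=\sqrt{1-|x'|^2}$, and consider
\begin{equation}\label{eqbord}
z_t+G\big(h(x')/\e,Dz\big)=0\qquad\mbox{for } t>0,\ |x'|<\tfrac12 .
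\end{equation}

\begin{Lm}[Barriers near the pole]\label{barrier}
There are $C,t_0>0$, depending only on $G$ and $M$, with the following property. If $z$ is a sub-solution of \eqref{eqbord} which is $M$-Lipschitz in $x'$, and if $z(0,x')\le M|x'|$, then
\[
u^\e(t,e_d)\ge z(t,0)-2t-Ct^2\quad\mbox{for } t\le t_0 .
\]
If instead $z$ is a super-solution with $z(0,x')\ge M|x'|$, then $u^\e(t,e_d)\le z(t,0)-2t+Ct^2$.
\end{Lm}

\begin{proof}[Proof of Lemma \ref{barrier}]
We work in $\Ob\cap\{|x-e_d|<r\}$ with $r\le\frac14$. There $h\ge x_d$ and $|Dh|\le2r$. Set
\[
w^\pm=z(t,x')\pm2(h(x')-x_d)-2t .
\]
The supergradients of $w^-$ have the form $(z_t-2,p(\beta))$, with $p(\beta)=(p'-\beta Dh,\beta)$. Here $(z_t,p')$ is a supergradient of $z$, and $\beta=2$ in $\Omega$, while $\beta\le2$ on $\partial\Omega$. We claim that the relevant Hamiltonian is at most $G(h/\e,p')+2+Cr$.

In $\Omega$, this follows from the bound on the oscillation of $G$. On $\partial\Omega$ we have $x_d=h$. As $\beta$ increases, $p(\beta)$ moves along the outward normal, and it is tangent to $\partial\Omega$ for some $\beta_0=O(r)$. If $\beta_0\le\beta\le2$, the claimed bound holds for $H(p(\beta))$. If $\beta\le\beta_0$, it holds for $F(p(\beta))\le H(p(\beta_0))$. So $w^--Crt$ is a sub-solution of the two equations in \eqref{eqHJ}.

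For the subgradients of $w^+$, we have $\beta=-2$ in $\Omega$ and $\beta\ge-2$ on $\partial\Omega$. The lower bound $G(h/\e,p')+2-Cr$ holds for $H(p(\beta))$ in $\Omega$, and on $\partial\Omega$ if $\beta\le\beta_0$. If $\beta\ge\beta_0$, it holds for $F(p(\beta))\ge H(p(\beta_0))$. So $w^++Crt$ is a super-solution.

The functions $H$ and $F$ are Lipschitz in $p$, say with constant $c$. As usual, Lemma \ref{local} then gives comparison in the cone $\{|x-e_d|+ct<r\}$. We take $r=2ct$.
\end{proof}

\subsection{A nonconvex Hamiltonian in the disc}

\begin{proof}[Proof of 1. of Theorem \ref{fail}]
Let $M=2$, and let $G(s,p)$ be the distance in $\R^2$ from $(s,p)$ to the set
\[
\Gamma=\big(\Z\times[-1,1]\big)\ \cup\ \big(([0,\tfrac12]+\Z)\times\{0\}\big)\ \cup\ \big(([\tfrac12,1]+\Z)\times\{-1,1\}\big).
\]
We write $s(x_1)=h(x_1)/\e$. This function is even, and it decreases for $x_1>0$.

\step{Case 1: $1/\e\in\N$.} Define $Z$ by $Z(0)=0$ and
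\[
Z'=-\mathrm{sign}(x_1)\ \mbox{ where } s\in(\tfrac12,1)+\Z,\qquad Z'=0\ \mbox{ where } s\in(0,\tfrac12)+\Z .
\]
The corners of $Z$ are convex where $s\in\frac12+\Z$, and $Z$ has no supergradient there. The other corners, including the origin, are located where $s\in\Z$. So $(s,p)\in\Gamma$ for every supergradient $p$ of $Z$, and $z=Z\le0$ is a sub-solution of \eqref{eqbord}. Lemma \ref{barrier} gives
\[
u^\e(t,e_2)\ge-2t-Ct^2 .
\]

\step{Case 2: $1/\e\in\N+\frac34$.} Let $\ell>0$ be such that $s(\ell)=s(0)-\frac12$, so that $\ell=O(\sqrt\e)$. Set $Z=\max\big(\frac12|x_1|,\,2|x_1|-\frac32\ell\big)$. If $p$ is a subgradient of $Z$, then $(s,|p|)$ belongs, modulo $1$ in $s$, to one of the sets
\[
\{\tfrac34\}\times[0,\tfrac12],\qquad[\tfrac14,\tfrac34]\times\{\tfrac12\},\qquad\{\tfrac14\}\times[\tfrac12,2],\qquad\R\times\{2\}.
\]
Each of them is at distance at least $\frac14$ from $\Gamma$. So $z=Z+\frac32\ell-\frac t4$ is a super-solution of \eqref{eqbord}, and $z(0,\cdot)\ge2|x_1|$. Lemma \ref{barrier} gives
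\[
u^\e(t,e_2)\le-\tfrac94t+Ct^2+O(\sqrt\e).
\]
For small $t>0$, the two bounds exclude convergence.
\end{proof}

\subsection{A convex Hamiltonian in the ball}

Here $G(s,p')=|p'-b(s)|$, where $b$ takes its values in the triangle $\Delta$ with vertices $b_i=(\cos\frac{2\pi i}3,\sin\frac{2\pi i}3)$, $i=0,1,2$. In terms of optimal control, a trajectory on the sphere gains the circulation of $b$. For one phase there is a profitable loop around a half-disc at the pole. For another phase, $b$ vanishes outside thin annuli, and no loop near the pole does as well.

\begin{proof}[Proof of 2. of Theorem \ref{fail}]
\textbf{Step 1: Choice of $b$.} For small $\alpha>0$, let $b^*:\R\to\Delta$ be Lipschitz and vanish outside $[-1,2]$, with
\[
b^*=b_0\ \mbox{ on } [0,1],\qquad b^*(1+\alpha)=b_1,\qquad b^*(1+2\alpha)=b_2 .
\]
Consider the following loop in $\R^2$. It follows the segment from $(-1,0)$ to $(1,0)$, then the circle $|y|^2=1+\alpha$ through the first quadrant, then the circle $|y|^2=1+2\alpha$ through the second quadrant. These pieces are joined by radial segments of length $O(\alpha)$. As $\alpha\to0$, the length of the loop tends to $2+\pi$, and the circulation of $b^*(|y|^2)$ tends to
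\[
2+b_1\cdot(-1,1)+b_2\cdot(-1,-1)=3+\sqrt3>0.92\,(2+\pi).
\]
We fix $\alpha$ and round the corners. This gives a periodic $C^1$ curve $\gamma$ with unit speed, along which the mean of $b^*(|\gamma|^2)\cdot\dot\gamma$ is at least $0.91$. Let $a=10^{-3}$, and let $b$ be the $1$-periodic function such that $b(s)=b^*(-s/a)$ for $|s|\le\frac12$. We take $M=200$.

\step{Step 2: A super-solution for $1/\e\in\N$.} Set $\rho=\sqrt{2a\e}$. For $y$ on the curve $\gamma$, we have $b(h(\rho y)/\e)=b^*(|y|^2)+O(\e)$. Define
\[
\gamma_\e(t)=\rho\,\gamma(-0.99\,t/\rho),\qquad c(t)=\int_0^tb\big(h(\gamma_\e)/\e\big)\cdot\dot\gamma_\e .
\]
Then $c(t)\le-0.9\,t+o(1)$ as $\e\to0$. We claim that
\[
z(t,x')=M|x'-\gamma_\e(t)|+c(t)+M|\gamma_\e(0)|
\]
is a super-solution of \eqref{eqbord}. Outside the curve, $z_t+|Dz-b|\ge-0.99M-1+M-1=0$. On the curve, a subgradient $(z_t,p')$ satisfies $z_t+p'\cdot\dot\gamma_\e=b\cdot\dot\gamma_\e$, so $z_t+|p'-b|\ge0$. Lemma \ref{barrier} gives
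\[
u^\e(t,e_3)\le-2.9\,t+Ct^2+o(1).
\]

\step{Step 3: A sub-solution for $1/\e\in\N+\frac12$.} We use polar coordinates $(r,\omega)$ for $x'$, with unit vectors $e_r,e_\omega$. Write $b_\e(r)=b(h/\e)$, and set
\[
B(r)=\int_0^rb_\e,\qquad Z=-\frac r{18}\cos3\omega+B(r)\cdot e_r .
\]
Then
\[
DZ-b_\e=-\frac{\cos3\omega}{18}\,e_r+\Big(\frac{\sin3\omega}6-b_\e\cdot e_\omega+\frac{B(r)}r\cdot e_\omega\Big)e_\omega .
\]
We have $|\sin\omega+\frac16\sin3\omega|\le\frac{\sqrt3}2$ for all $\omega$, and $b_i\cdot e_\omega=-\sin(\omega-\frac{2\pi i}3)$. As $b_\e\in\Delta$, it follows that $|\frac16\sin3\omega-b_\e\cdot e_\omega|\le\frac{\sqrt3}2$.

Next, $b_\e$ vanishes unless $\sigma=(1-h)/\e$ belongs to $[\frac12-a,\frac12+2a]+\Z$. Each of these intervals has length $3a$. Each is preceded, in $\{\sigma\ge0\}$, by an interval of length $\frac14$ on which $b_\e=0$. Since $r$ is a concave increasing function of $\sigma$, we get $|B(r)|\le12ar$. Therefore
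\[
|DZ-b_\e|^2\le\frac1{18^2}+\Big(\frac{\sqrt3}2+0.012\Big)^2<0.88^2\quad\mbox{for } x'\neq0 .
\]
As $G$ is convex in $p'$, the function $z=Z-0.88\,t$ is a sub-solution of \eqref{eqbord}. It is $2$-Lipschitz in $x'$, and $Z(0)=0$. Lemma \ref{barrier} gives
\[
u^\e(t,e_3)\ge-2.88\,t-Ct^2 .
\]
For small $t>0$, this bound and the one of Step 2 exclude convergence.
\end{proof}

\begin{Rmk}
A uniform perturbation of $H$ of size $\eta$ changes $F$ by at most $\eta$, and $u^\e$ by at most $\eta t$. So the failure of homogenization is stable, and it also occurs for smooth Hamiltonians.
\end{Rmk}

\appendix

\section{Reformulation of the boundary condition}\label{app}

\begin{proof}[Proof of Lemma \ref{reform}]
For a continuous convex Hamiltonian, Lipschitz viscosity sub-solutions and a.e. sub-solutions coincide. We use this for $H$ in the interior of $K$, and for $A$ on $\partial K$. So we may assume that $H(y,DU)\le g$ a.e., and argue at a fixed point $y_0\in\partial K$. Let $\sigma$ be the support function of the compact convex set $\mathcal C=\{p:H(y_0,p)\le g(y_0)\}$. Every blow-up $U_0$ of $U$ at $y_0$ satisfies $U_0(y)-U_0(z)\le\sigma(y-z)$ for $y,z\in K$.

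Let $p'$ be a supergradient of the trace of $U$ at $y_0$. By the minimax theorem, for $y\in K$,
\[
U_0(y)\le\inf_{z\in\partial K}\big(p'\cdot z+\sigma(y-z)\big)=\sup\big\{(p'+sn)\cdot y:\ p'+sn\in\mathcal C\big\}.
\]
So $\{s:p'+sn\in\mathcal C\}$ is a nonempty interval $[s_1,s_2]$, and $p'+sn$ is a supergradient of $U$ at $y_0$ for every $s\le s_1$.

Conversely, let $p=p'+sn$ be a supergradient of $U$ at $y_0$. Then $-\sigma(-y)\le U_0(y)\le p\cdot y$ on $K$. This means that $p\in\mathcal C-\R_+n$, that is, $s\le s_2$.

The relaxed inequality therefore holds for all supergradients with tangential part $p'$ if and only if $F(y_0,p'+sn)\le g(y_0)$ for all $s<s_1$. As $F$ is continuous and non-decreasing in $s$, this is equivalent to $F(y_0,p'+s_1n)\le g(y_0)$, and hence to $A(y_0,p')\le g(y_0)$.
\end{proof}

\end{document}
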